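\documentclass[10pt,fleqn]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\dy}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}[1]{\frac{\dd{#1}}{\dd t}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xb}{{\boldsymbol{x}}}
\newcommand{\vb}{{\boldsymbol{v}}}
\newcommand{\jb}{{\boldsymbol{j}}}
\newcommand{\kb}{{\boldsymbol{k}}}
\newcommand{\lb}{{\boldsymbol{l}}}
\newcommand{\gb}{\nabla}
\newcommand{\Dom}{\mathscr{M}}
\newcommand{\wb}{\bar\omega}
\newcommand{\wt}{\tilde\omega}
\newcommand{\ws}{\omega^\sharp}
\newcommand{\Attr}{\mathcal{A}}
\newcommand{\TB}{\mathcal{T}}

\begin{document}

\title[Zonal flow on the $\beta$-plane]%
{Navier--Stokes flow on the $\beta$-plane:\\ a short proof that it becomes zonal}
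\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Al-Jaboori and Wirosoetisno proved that, for the forced Navier--Stokes
equations on the periodic $\beta$-plane, the non-zonal vorticity eventually
obeys $|\wt|_{H^s}^2\le M_s/\beta$, and that the global attractor is a single
point when $\beta$ is large.
We derive both results from one enstrophy estimate with the classical
Rayleigh--Kuo weight.
The proof needs no analysis of resonances, and the only a priori bound it uses
on the solution is that on the enstrophy.
Under the original hypotheses it controls one more derivative of $\wt$.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}\label{s:intro}

The $\beta$-plane is the simplest model in which a two-dimensional fluid feels
the variation of planetary rotation with latitude.
This variation is expected to organise the motion into zonal flows, that is,
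flows independent of the longitude $x$ \cite{rhines}.
For the periodic Navier--Stokes equations, Al-Jaboori and Wirosoetisno
\cite{AW} made this a theorem.
With $\eps=1/\beta$, they showed that the non-zonal vorticity is eventually
of size at most $\sqrt\eps$ in $H^s$, and that for steady forcing and small
$\eps$ the global attractor is a point.

Their proof expands the solution in Rossby waves, shows that resonant pairs of
waves do not drive the zonal flow, and integrates the remaining oscillatory
terms by parts in time.
The resulting terms are estimated using higher Sobolev bounds on the solution
and a logarithmic $L^\infty$ inequality.
An induction then gives the $H^s$ bounds, and another integration by parts in
time gives the result on the attractor.
The same scheme is used on the sphere in \cite{W}.
The determining-mode bounds of \cite{MW} and the attractor dimension bounds of
\cite{FKM} build on it.

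In this article we give a shorter proof of Theorems 1--3 of \cite{AW}.
We compare the solution with an explicit approximation $\zeta+\eta$, in which
$\zeta(y,t)$ solves a heat equation and $\eta$ is of size at most $\sqrt\eps$.
The one large term in the equation for the difference is proportional to the
absolute vorticity gradient $\beta+\dy_y\zeta$.
For large $\beta$ we may divide by this gradient, and the term then drops out
of the enstrophy balance exactly.
The resulting stability lemma, applied to $\zeta+\eta$, shows that the flow
becomes zonal.
Applied to a second solution, it shows that the attractor is a point.

Dividing by the vorticity gradient is the device of Rayleigh \cite{rayleigh}
and Kuo \cite{kuo}.
The weighted enstrophy is the pseudomomentum of geophysical fluid dynamics,
whose finite-amplitude forms come from Arnold's method \cite{arnold,MS}.
Shepherd used such quantities to constrain inviscid flow at large $\beta$
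\cite{S87} and to bound disturbances to shear flows \cite{S88}.
The cancellation is also implicit in \cite{AW}: apart from its resonant terms,
the boundary term produced there by the nonlinearity is a multiple of
$\eps\int\wt^2\,\dy_y\wb$, which corresponds to the first-order term of our
weight.
Our $\zeta+\eta$ is a variant of the heuristic steady state in
\cite[\S4]{AW}, and a comparison with the heat equation is deduced from the
results of \cite{AW} in \cite{FKM}.
What we add is the observation that a weight built from $\zeta$, rather than
from the unknown solution, reduces the whole argument to an energy estimate.
Unlike \cite{MW,FKM}, we do not track the dependence of constants on the
Grashof number.

The equations and notation occupy the remainder of this section.
Section~\ref{s:pre} contains elementary estimates and the construction of
$\zeta$ and $\eta$.
The stability lemma and the bounds on the non-zonal flow are proved in
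Section~\ref{s:nz}, and the attractor is treated in Section~\ref{s:attr}.

\medskip
Let $\Dom=[0,L_1]\times[-L_2/2,L_2/2]$, periodic in both directions.
The vorticity $\omega$ of the velocity $\vb=\gb^\perp\Delta^{-1}\omega$, where
$\gb^\perp=(-\dy_y,\dy_x)$, satisfies
\begin{equation}\label{q:nse}
   \dy_t\omega + B(\omega,\omega) + \frac1\eps L\omega + \mu A\omega = f.
\end{equation}
Here $\mu>0$ is the viscosity, $\omega$ and $f$ are real with zero mean, and
\begin{equation}
   B(a,b) := (\gb^\perp\Delta^{-1}a)\cdot\gb b,\qquad
   L := \dy_x\Delta^{-1},\qquad A := -\Delta.
\end{equation}
In \cite{AW}, $\omega$ and $f$ are taken odd in $y$ in order to derive
\eqref{q:nse} from the velocity equations.
We do not need this symmetry.
We write $\bar a$ for the average of $a$ over $x$, $\tilde a:=a-\bar a$, and a
prime for $\dy_y$.

The $L^2$ inner product and norm are $(\cdot,\cdot)$ and $|\cdot|$.
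For $a=\sum_\kb a_\kb\ex^{\im\kb\cdot\xb}$ and real $r$, we put
\begin{equation}
   |a|_r^2 = |\gb^ra|^2 := |\Dom|\sum\nolimits_{\kb\ne0}|\kb|^{2r}|a_\kb|^2.
\end{equation}
Thus $|\vb|=|\omega|_{-1}$, and $|(a,b)|\le|a|_{-1}|b|_1$ whenever $a$ has zero
mean, whatever the mean of $b$.
Poincar\'e's inequality reads $c_0|a|_r\le|a|_{r+1}$, and we set
$\nu:=c_0^2\mu$.
Integration by parts gives
\begin{equation}\label{q:skew}
   (B(a,b),b) = (B(a,a),A^{-1}a) = (La,A^ra) = 0,
\end{equation}
and directly from the definitions,
\begin{equation}\label{q:zonal}
   B(a,\bar b) = \bar b'\,La,\qquad L\bar b=0,\qquad B(\bar b,\bar b)=0.
\end{equation}

As in \cite{AW}, we assume that $\vb(0)\in L^2$ and that, for some
$s\in\{0,1,\dots\}$,
\begin{equation}\label{q:K}
   K_s := \sup_{t>0}|f(t)|_{s+2} + \sup_{t>0}|\dy_tf(t)|_s < \infty.
\end{equation}
Constants $c$ depend only on $\Dom$ and $s$.
Constants $C$ may also depend on $\mu$ and on an upper bound for $K_s$, but
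never on $\eps$, $t$ or the initial data.

Besides Sobolev and interpolation inequalities, we quote only the classical
well-posedness theory in two dimensions (see, e.g., \cite{temam}), which is
unaffected by the bounded antisymmetric term $L/\eps$.
For each fixed $\eps$, \eqref{q:nse} has a unique solution with
$\vb\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$.
It depends continuously on $\vb(0)\in L^2$ and, under \eqref{q:K}, satisfies
$\omega\in L^2_{\rm loc}((0,\infty);H^{s+4})$ and
$\dy_t\omega\in L^2_{\rm loc}((0,\infty);H^{s+2})$.
This regularity serves only to justify the computations below.

%======================================================================
\section{Preliminary Estimates}\label{s:pre}

We begin with the usual enstrophy bound.
Testing \eqref{q:nse} with $A^r\omega$ for $r=-1$ and $r=0$, and using
\eqref{q:skew}, we find
\begin{equation}\label{q:energy}
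   \ddt{}|\omega|_r^2 + \mu\,|\omega|_{r+1}^2 \le \frac1\mu\,|f|_{r-1}^2 \le C.
\end{equation}
The case $r=-1$ shows that $|\vb(t)|^2\le|\vb(0)|^2+C$ for all $t$, and that
$|\omega(t_1)|^2\le C(1+|\vb(0)|^2)$ for some $t_1\in(0,1)$.
The case $r=0$ gives
$|\omega(t)|^2\le\ex^{-\nu(t-t_1)}|\omega(t_1)|^2+C$ for $t\ge t_1$.
Hence there is an $R=R(K_0;\mu)$ such that
\begin{equation}\label{q:ball}
   |\omega(t)|\le R\qquad\text{for }
   t\ge T_0 := 1+\nu^{-1}\log\bigl(1+|\vb(0)|^2\bigr).
\end{equation}

Next come two bounds on the nonlinear term, for $a$ and $b$ of zero mean:
\begin{align}
   &|B(a,b)|_{-1} \le c\,\min\{|a|\,|b|_1,\ |a|_1|b|\},\label{q:B1}\\
   &|B(a,b)|_s \le c\,\bigl(|a|_{s+3/2}|b| + |a|\,|b|_{s+3/2}\bigr).\label{q:B2}
\end{align}
Both use the form $B(a,b)=\gb\cdot(b\,\gb^\perp\Delta^{-1}a)$.
The first follows from H\"older's inequality with $H^1\subset L^4$ and
$H^2\subset L^\infty$.
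For the second, let $\lb=\jb+\kb$ with $\jb,\kb\ne0$, and let $m$ and $n$ be
the larger and the smaller of $|\jb|$ and $|\kb|$.
Then $|\lb|^{s+1}/|\jb|\le(2m)^{s+1}/n\le2^{s+1}m^{s+3/2}n^{-3/2}$, so
\[
   |\lb|^s\,|B(a,b)_\lb| \le 2^{s+1}\!\sum_{\jb+\kb=\lb}
   \bigl(|\jb|^{s+3/2}|\kb|^{-3/2}+|\jb|^{-3/2}|\kb|^{s+3/2}\bigr)\,
   |a_\jb|\,|b_\kb|.
\]
Now apply Young's inequality $\ell^2*\ell^1\subset\ell^2$, noting that
$\sum|\kb|^{-3/2}|b_\kb|\le c\,|b|$ by Cauchy--Schwarz, and likewise for $a$.

\medskip
We now construct the approximate solution.
Its zonal part $\zeta(y,t)$ and its non-zonal part $\eta$ are defined by
\begin{equation}\label{q:def}
   \dy_t\zeta+\mu A\zeta=\bar f,\quad \zeta(0)=0,
   \qquad\text{and}\qquad
   \Bigl(\mu A+\frac1\eps L\Bigr)\eta=\tilde f.
\end{equation}
Testing the heat equation with $A^{s+3}\zeta$ gives
$\ddt{}|\zeta|_{s+3}^2+\nu|\zeta|_{s+3}^2\le|f|_{s+2}^2/\mu$.
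From this and the equation itself,
\begin{equation}\label{q:zeta}
   |\zeta|_{s+3}+|\dy_t\zeta|_1\le C.
\end{equation}
The operator $\mu A+L/\eps$ has symbol
$\lambda_\kb=\mu|\kb|^2-\im k_1/(\eps|\kb|^2)$.
For $k_1\ne0$, its real and imaginary parts cannot both be small:
\begin{equation}\label{q:symbol}
   |\lambda_\kb|^2 = \mu^2|\kb|^4+\frac{k_1^2}{\eps^2|\kb|^4}
   \ge \frac{2\mu|k_1|}{\eps} \ge \frac{4\pi\mu}{L_1\eps}.
\end{equation}
Since also $|\lambda_\kb|\ge\nu$, we obtain, with no loss of derivatives,
\begin{equation}\label{q:eta}
   |\eta|_{s+2}+|\dy_t\eta|_s \le C\min\{1,\sqrt\eps\}.
\end{equation}
By \eqref{q:def} and $L\zeta=0$, the sum $z:=\zeta+\eta$ satisfies
\begin{equation}\label{q:z}
   \dy_tz+\frac1\eps Lz+\mu Az=f+\dy_t\eta.
\end{equation}

Finally, the nonlinear term is small near $\zeta$.
Writing $a=\zeta+\psi$, we have
$B(a,a)=B(\psi,\psi)+B(\psi,\zeta)+B(\zeta,\psi)$ by \eqref{q:zonal}, so
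\eqref{q:B2} and \eqref{q:zeta} give
\begin{equation}\label{q:B3}
   |B(a,a)|_s\le C\,(1+|a|)\,|a-\zeta|_{s+3/2}.
\end{equation}

%======================================================================
\section{Decay of the Non-zonal Flow}\label{s:nz}

As $\zeta$ is zonal, $\wt$ is the non-zonal part of $\omega-\zeta$.
Therefore $|\wt|_r\le|\omega-\zeta|_r$ for every $r$, and it is the latter
that we estimate.

\subsection{The $L^2$ bound}\label{s:l2}

We take $s=0$ in this subsection.
By \eqref{q:zonal}, a perturbation $\phi$ of $\zeta$ is driven by the term
$(\eps^{-1}+\zeta')L\phi$.
Tested with $\phi$, this leaves $(\zeta'L\phi,\phi)$, which viscosity alone
need not control.
Tested with $\phi/(1+\eps\zeta')$, it gives $\eps^{-1}(L\phi,\phi)=0$.
The following lemma shows that the weight changes the other terms only by
$\mathsf{O}(\eps)$.

\begin{lemma}\label{t:stab}
There exist $\eps_0,\delta>0$, depending only on $K_0$, $\mu$ and $\Dom$, with
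the following property.
Let $\eps\le\eps_0$, let $\omega$ solve \eqref{q:nse}, and let $\ws$ solve
\eqref{q:nse} with $f+h$ in place of $f$, both with the regularity stated in
Section~\ref{s:intro}.
Suppose that, for $t\ge t_0>0$,
\begin{equation}
   |\omega|\le R,\qquad |\ws-\zeta|\le\delta,\qquad |h|_{-1}\le\gamma.
\end{equation}
Then $\phi:=\omega-\ws$ satisfies, for $t\ge t_0$,
\begin{equation}\label{q:stab}
   |\phi(t)|^2\le 2\,\ex^{-\nu(t-t_0)}|\phi(t_0)|^2+C\gamma^2.
\end{equation}
\end{lemma}

\noindent{\sc Proof.}
We subtract the two equations and use $B(\phi,\zeta)=\zeta'L\phi$ to get
\begin{equation}\label{q:phi}
   \dy_t\phi+\Bigl(\frac1\eps+\zeta'\Bigr)L\phi+B(\omega,\phi)+\mu A\phi
   = g := -h-B(\phi,\ws-\zeta).
\end{equation}
By \eqref{q:B1}, if $\delta$ is a small enough multiple of $\mu$, then
\begin{equation}\label{q:g}
   |B(\omega,\phi)|_{-1}\le cR\,|\phi|_1
   \qquad\text{and}\qquad
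   |g|_{-1}\le\gamma+\frac\mu{16}\,|\phi|_1.
\end{equation}

Let $w:=(1+\eps\zeta')^{-1}$ and $E:=(w\phi,\phi)$.
Since $H^1\subset L^\infty$ for functions of $y$ alone, \eqref{q:zeta} bounds
$\zeta'$ and $\zeta''$ in $L^\infty$.
It also bounds $\dy_t\zeta'$ in $L^2$.
For $\eps_0$ small we thus have
\begin{equation}\label{q:w}
   \tfrac34\le w\le\tfrac54,\qquad
   |w-1|_{L^\infty}+|w'|_{L^\infty}+|\dy_tw|\le C\eps.
\end{equation}
It follows that $|(w-1)\phi|_1\le C\eps|\phi|_1$ and
$|(\dy_tw,\phi^2)|\le C\eps|\phi|_{L^4}^2\le C\eps|\phi|_1^2$.

Now test \eqref{q:phi} with $w\phi$.
The second term vanishes because $w\,(\eps^{-1}+\zeta')=\eps^{-1}$.
In the terms after it, write $w\phi=\phi+(w-1)\phi$ and use
$(B(\omega,\phi),\phi)=0$.
This gives
\begin{equation}\begin{aligned}
   \frac12\ddt{E}+\mu\,|\phi|_1^2
   &= (g,\phi)+\bigl(g-B(\omega,\phi)-\mu A\phi,\,(w-1)\phi\bigr)
      +\frac12(\dy_tw,\phi^2)\\
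   &\le (1+C\eps)\,|g|_{-1}|\phi|_1+C\eps\,|\phi|_1^2.
\end{aligned}\end{equation}
Decrease $\eps_0$ so that $C\eps_0\le\min\{1,\mu/8\}$ in the last line.
By \eqref{q:g}, that line is then at most
$2\gamma|\phi|_1+\frac14\mu|\phi|_1^2\le\frac38\mu|\phi|_1^2+8\gamma^2/\mu$.
Since $\nu E\le\frac54\mu|\phi|_1^2$, we conclude that
\begin{equation}
   \ddt{E}+\nu E\le\frac{16\gamma^2}{\mu}.
\end{equation}
Integrating, and using $\frac34|\phi|^2\le E\le\frac54|\phi|^2$, we obtain
\eqref{q:stab}.\qed

\begin{theorem}\label{t:l2}
Let $\vb(0)\in L^2$ and $K_0<\infty$.
There is a $C_0=C_0(K_0;\mu)$ such that, for all $\eps>0$ and $t\ge T_0$,
\begin{equation}\label{q:l2}
   |\omega(t)-\zeta(t)|^2\le C_0\bigl(\eps+\ex^{-\nu(t-T_0)}\bigr).
\end{equation}
\end{theorem}

\noindent{\sc Proof.}
By \eqref{q:z}, $z=\zeta+\eta$ solves \eqref{q:nse} with forcing $f+h$, where
$h=\dy_t\eta+B(z,z)$.
By \eqref{q:zeta}, \eqref{q:eta} and \eqref{q:B3}, we have $|z|\le C$ and
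$|h|_{-1}\le c\,|h|\le C\sqrt\eps$.
Using \eqref{q:eta}, choose $\eps_1(K_0;\mu)\le\eps_0$ so that
$|\eta|\le\delta$ whenever $\eps\le\eps_1$.
For such $\eps$, Lemma~\ref{t:stab} with $\ws=z$ and $t_0=T_0$ gives
$|\omega-z|^2\le C(\eps+\ex^{-\nu(t-T_0)})$.
Since $|z-\zeta|^2=|\eta|^2\le C\eps$, this proves \eqref{q:l2}.
For $\eps>\eps_1$, we simply use $|\omega-\zeta|^2\le C\le C\eps/\eps_1$.\qed

\subsection{The $H^s$ bounds}\label{s:hs}

Parabolic smoothing upgrades \eqref{q:l2} to higher norms in a single step.
The following contains Theorems 1 and~2 of \cite{AW}.

\begin{theorem}\label{t:hs}
Let $\vb(0)\in L^2$ and $K_s<\infty$.
There is a $C_s'=C_s'(K_s;\mu)$ such that, for all $\eps>0$ and $t\ge T_0+1$,
\begin{equation}\label{q:hs}
   |\omega(t)-\zeta(t)|_{s+1}^2\le C_s'\bigl(\eps+\ex^{-\nu(t-T_0)}\bigr).
\end{equation}
Consequently, there is an $M_s=M_s(K_s;\mu)$ such that, for $r\in\{s,s+1\}$,
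\begin{equation}\label{q:main}\begin{aligned}
   &|\gb^r\wt(t)|^2\le\eps M_s,\\
   &\mu\,\ex^{-\nu(t+t')}\int_t^{t+t'}\ex^{\nu\tau}|\gb^r\wt(\tau)|^2\,\dd\tau
   \le\eps M_s
\end{aligned}\end{equation}
for all $t'\ge0$ and $t\ge\TB:=T_0+1+\nu^{-1}\max\{0,\log(1/\eps)\}$.
\end{theorem}

\noindent{\sc Proof.}
By \eqref{q:nse} and \eqref{q:z}, $\phi:=\omega-z$ satisfies
\begin{equation}
   \dy_t\phi+\frac1\eps L\phi+\mu A\phi=-\dy_t\eta-B(\omega,\omega).
\end{equation}
For $t\ge T_0$, the $H^s$ norm of the right-hand side is at most
$C(\sqrt\eps+|\phi|_{s+3/2})$ by \eqref{q:ball}, \eqref{q:eta} and
\eqref{q:B3}.
We test with $A^{s+1}\phi$, interpolate $|\phi|_{s+3/2}$ between $|\phi|$ and
$|\phi|_{s+2}$, and apply Young's inequality:
\begin{equation}\label{q:smooth}\begin{aligned}
   \frac12\ddt{}|\phi|_{s+1}^2+\mu\,|\phi|_{s+2}^2
   &\le C\bigl(\sqrt\eps+|\phi|_{s+3/2}\bigr)|\phi|_{s+2}\\
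   &\le \frac\mu2\,|\phi|_{s+2}^2+C\bigl(\eps+|\phi|^2\bigr).
\end{aligned}\end{equation}
Fix $t\ge T_0+1$ and put $\theta:=\tau-t+1\in[0,1]$ for $\tau\in[t-1,t]$.
The inequality $(s+2)X^{s+1}\le\mu X^{s+2}+C$, applied to each Fourier mode
with $X=\theta|\kb|^2$, gives
\[
   (s+2)\,\theta^{s+1}|\phi|_{s+1}^2\le\mu\,\theta^{s+2}|\phi|_{s+2}^2+C|\phi|^2.
\]
Together with \eqref{q:smooth}, this yields
$\frac{\dd}{\dd\tau}\bigl(\theta^{s+2}|\phi|_{s+1}^2\bigr)\le C(\eps+|\phi|^2)$,
and so
\begin{equation}
   |\phi(t)|_{s+1}^2\le C\eps+C\int_{t-1}^t|\phi(\tau)|^2\,\dd\tau.
\end{equation}
As $\phi=(\omega-\zeta)-\eta$, the bound \eqref{q:hs} follows from
Theorem~\ref{t:l2} and \eqref{q:eta}.

For $t\ge\TB$, the exponential in \eqref{q:hs} is at most $\eps$.
With Poincar\'e's inequality, this gives the first line of \eqref{q:main}.
Integrating that line in time gives the second, after enlarging $M_s$ by the
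factor $\max\{1,\mu/\nu\}$.\qed

\medskip
In \cite{AW}, $\eps$ is not listed among the arguments of the waiting time.
The proof there ends with a bound of the form \eqref{q:l2}, however, and so
needs the same logarithm as our $\TB$.
The logarithm cannot be avoided.
For $f=0$ and a wavevector with $k_1k_2\ne0$, the Rossby wave
\begin{equation}
   \omega=\ex^{-\mu|\kb|^2t}
   \cos\Bigl(k_1x+\frac{k_1t}{\eps|\kb|^2}\Bigr)\sin k_2y
\end{equation}
is an exact solution, odd in $y$, for which
$|\wt(t)|^2=\ex^{-2\mu|\kb|^2t}|\omega(0)|^2$ whatever the value of $\eps$.

\subsection{Smoother forcing}\label{s:smooth}

If $K_{s+2}<\infty$, we may use $|\lambda_\kb|\ge|k_1|/(\eps|\kb|^2)$ instead
of \eqref{q:symbol}.
Then \eqref{q:eta} holds with $\eps$ in place of $\sqrt\eps$, and the same
proofs give \eqref{q:hs} with $\eps^2$ in place of $\eps$ and a constant
depending on $K_{s+2}$.
This rate is optimal.
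Indeed, for $f=\cos k_1x\,\sin k_2y$ with $k_1k_2\ne0$ we have
$B(\eta,\eta)=0$, so $\eta$ is a steady solution, and
$|\eta|=|f|/|\lambda_\kb|$ is of exact order $\eps$ as $\eps\to0$.

%======================================================================
\section{Stability and Collapse of the Attractor}\label{s:attr}

By Theorem~\ref{t:l2}, for small $\eps$ every solution eventually stays within
$\delta$ of $\zeta$.
It can then serve as $\ws$ in Lemma~\ref{t:stab}, with $h=0$.
This gives Theorem~3 of \cite{AW}, together with a version for time-dependent
forcing.
We again take $s=0$; for steady forcing, $K_0=|\gb^2f|$.

\begin{theorem}\label{t:attr}
Let $K_0<\infty$.
There is an $\eps_*(K_0;\mu)>0$ such that the following holds for
$\eps\le\eps_*$.
For each $\rho>0$ there is a $T_*(\rho,K_0;\mu)$ such that any two solutions
of \eqref{q:nse} with $|\vb(0)|,|\vb^\sharp(0)|\le\rho$ satisfy
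\begin{equation}\label{q:sync}
   |\omega(t)-\ws(t)|^2\le8R^2\,\ex^{-\nu(t-T_*)}\qquad\text{for }t\ge T_*.
\end{equation}
If $\dy_tf=0$, the global attractor $\Attr$ consists of a single steady
solution $\omega_*$.
In particular, $\dim_{\rm H}\Attr=0$.
\end{theorem}

\noindent{\sc Proof.}
Let $\eps_*:=\min\{\eps_0,\delta^2/(2C_0)\}$.
Put $T_\rho:=1+\nu^{-1}\log(1+\rho^2)$, and choose $T_*\ge T_\rho$ with
$C_0\ex^{-\nu(T_*-T_\rho)}\le\delta^2/2$.
For $t\ge T_*$, we have $|\omega|,|\ws|\le R$ by \eqref{q:ball} and
$|\ws-\zeta|\le\delta$ by Theorem~\ref{t:l2}.
Lemma~\ref{t:stab} with $\gamma=0$ and $t_0=T_*$ now gives \eqref{q:sync}.

Suppose that $\dy_tf=0$, and fix a solution $\omega$.
Its translates $\omega(\cdot+t')$, $t'\ge0$, are also solutions, and their
initial velocities are bounded in $L^2$ uniformly in $t'$ by
\eqref{q:energy}.
Applying \eqref{q:sync} to $\omega$ and its translates shows that $\omega(t)$
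is Cauchy in $L^2$ as $t\to\infty$.
Let $\omega_*$ be its limit.
By continuous dependence on the data, the solution starting from $\omega_*$
equals $\lim_{t\to\infty}\omega(t+t')=\omega_*$ at each time $t'$, so
$\omega_*$ is steady.
By \eqref{q:sync} with $\ws=\omega_*$, the compact invariant set
$\{\omega_*\}$ attracts every bounded set of initial data uniformly.
It is therefore the global attractor.\qed

%======================================================================
\end{document}
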